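\documentclass[aps,prb,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath}
\newcommand{\tc}{t_{\perp}}
\newcommand{\vp}{{\bf p}}
\newcommand{\vq}{{\bf q}}
\newcommand{\va}{{\bf a}}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\lan}{La$_{2-x}$Sr$_x$CuO$_4$}
\begin{document}

\title{Coherent and Incoherent Transport in Layered Doped Mott Insulators\\ from a Single Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transport data suggest that overdoping turns \lan\ from a two dimensional into a three dimensional anomalous metal. Gauge theory has described the two regimes with two different models, and only up to numerical factors. We solve the crossover in one model, layers joined by electron tunneling, in the limit of many flavors and dilute heavy holons. We obtain the crossover temperature $T_d$ and both resistivities on both sides of it, with their coefficients. The in-plane resistivity passes from $T$ to $T^{3/2}$ through an explicit function. On cooling, the out-of-plane resistivity rises as $T^{-1/2}$, reaches a maximum above $T_d$, and finally falls linearly in $T$. The linear law is due to the spinons, and it replaces the exponent $3/2$ proposed earlier for this direction.
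\end{abstract}
\maketitle

\section{Introduction}

Near optimal doping, the in-plane resistivity $\rho_{ab}$ of \lan\ is linear in temperature and the out-of-plane resistivity $\rho_c$ is not metallic. In overdoped samples both are metallic, with an exponent near $3/2$ \cite{takagi}. Lee and Wiegmann \cite{LW} interpreted this as a crossover, at a temperature $T_d$, from {\em incoherent} to {\em coherent} motion between the layers. They used the gauge theory of spinons and holons \cite{IL,NL,IW,IK}, and found $\rho_{ab}\propto T$ and $\rho_c\propto T^{-1/2}$ above $T_d$, and $\rho_{ab}\propto\rho_c\propto T^{3/2}$ below it.

These results come from two models. The first is a stack of layers with electron tunneling $\tc$, treated to second order. The second is an anisotropic three dimensional theory whose interlayer masses and susceptibility are free parameters. Ref.~\cite{LW} leaves open both the derivation of the second model and the crossover itself.

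The later work we know of also treats $\rho_c$ to second order in the tunneling, as did Refs.~\cite{AZ,nagaosa}. Zou and Senthil \cite{ZS} obtained in this way the power laws near a continuous Mott transition, and a coherence peak. Tunneling formulas were applied to other spinon-holon theories in Refs.~\cite{marchetti,FS}. For one layer with condensed holons, Senthil and Lee \cite{SL} found a one particle scattering rate linear in $T$, which does not govern the in-plane resistivity. We are not aware of a calculation that follows both resistivities through the crossover.

Here we give one, starting from the tunneling model alone and keeping all orders in $\tc$. It is controlled by the three limits stated in Sec.~II. Let $x$ and $m$ be the density and mass of the holons. Let $\nu$, $v_F$ and $\chi$ be the density of states, Fermi velocity and diamagnetic susceptibility of the spinons in one layer. The layers become coherent at
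\begin{equation}
T_d=\tc^2\,\nu\,x . \label{Td}
\end{equation}
Put $r(z)=I_1(z)/I_0(z)$, where $I_n$ are modified Bessel functions. Define $z>0$ by $T/T_d=2r(z)/z$ for $T<T_d$, and set $z=0$ for $T>T_d$. Our results are
\begin{align}
\rho_{ab}&=\frac{T}{4\chi x}\,\Phi(z),\qquad
\Phi(z)=\frac{2}{\pi^2I_0(z)}\int_0^\pi k\,e^{z\cos k}\,dk , \label{R1}\\
\rho_c&=\frac{v_FT}{4xT_d}\sqrt{\frac{m}{\chi x}}\;\frac{\Psi(z)}{r(z)^2}\qquad (T<T_d), \label{R2}\\
\rho_c&=\frac{v_F}{T_d\sqrt{mT_d}\;S(T/T_d)}\qquad\quad (T>T_d). \label{R3}
\end{align}
The functions $\Psi$ and $S$, given in Eqs.~(\ref{Psi}) and (\ref{S}), contain no parameters. The limiting laws are
\begin{equation}
\begin{array}{c|cccc}
 & T\ll T_d & T\to T_d^- & T\to T_d^+ & T\gg T_d\\ \hline
\rho_{ab} & T^{3/2} & \mbox{square-root cusp} & T & T\\
\rho_c & T & N^{-2}(T_d-T)^{-3/2} & (T-T_d)^{1/2} & T^{-1/2}
\end{array}
\end{equation}
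where $N$ is the number of flavors.

Three of the four exponents of Ref.~\cite{LW} are thus limits of one solution. The fourth changes: the low temperature $\rho_c$ is linear, so that $\rho_c/\rho_{ab}\propto T^{-1/2}$. Equation (\ref{Td}) replaces the estimate $T_d\sim\tc$.

\section{The Gauge Model of Coupled Layers}

We set $\hbar=k_B=e=1$ and take the interlayer distance as the unit of length along $c$. Densities are per unit area of a layer. The electron is $c_{ij}=f_ib_j^\dagger$, with $N$ flavors of spinons $f_i$ and $N$ flavors of holons $b_j$. With flavor sums implied,
\begin{align}
H=\sum_n\int d^2r\,\Bigl[&f_n^\dagger\frac{(-i\nabla-\va_n)^2}{2m_F}f_n
+b_n^\dagger\frac{(-i\nabla-\va_n)^2}{2m}b_n
-a_{0n}(f_n^\dagger f_n+b_n^\dagger b_n-n_0)\nonumber\\
&-\tc\,(F_nB_n^\dagger+F_n^\dagger B_n)\Bigr],\qquad
F_n=f_{n+1}^\dagger f_n,\quad B_n=b_{n+1}^\dagger b_n . \label{H}
\end{align}
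The last term is electron tunneling. Apart from the number of flavors, this is the first model of Ref.~\cite{LW}. The spinon density is $n_F=n_0-x=Nk_F^2/4\pi$. We write
\begin{equation}
\nu=\frac{Nm_F}{2\pi},\quad \chi=\frac{N}{24\pi m_F},\quad u=\tc\nu,\quad g=\tc^2\nu,\quad T_0=\frac{2\pi x}{Nm},
\end{equation}
where $T_0$ is the holon degeneracy temperature. The thermal momentum and velocity of a holon are $p_T=\sqrt{mT}$ and $v_B=\sqrt{T/m}$.

We fix $T/T_d\neq1$ and $0<u^2\le1/3$, and take the following limits in order.
\begin{enumerate}
\item[(i)] $N\to\infty$ at fixed $x/N$ and $k_F$. Fluctuations about the saddle point are then Gaussian. The temperature stays finite, so the low energy failure of the $1/N$ expansion \cite{SSLee} does not arise.
\item[(ii)] Low doping, $x/n_F\to0$. Then $\alpha\equiv v_B/v_F\to0$.
\item[(iii)] Heavy holons, $m/m_F\to\infty$. Then $T_0/T\to0$, so the holons obey Boltzmann statistics, and
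\begin{equation}
\delta\equiv\frac{x}{\chi m^2T}=12\,\frac{m_F}{m}\,\frac{T_0}{T}\to0 .
\end{equation}
\end{enumerate}
Equations (\ref{R1})--(\ref{R3}) are the leading terms in these limits. We show below that limit (iii) cannot be avoided if the $T^{3/2}$ regime is to exist. As usual in this theory, we expand about the translation invariant saddle point. We prove that it is locally stable, but we do not compare it with all nonuniform states.

{\em The saddle point.} Decoupling the tunneling term, as in the bilayer theory of Ref.~\cite{normand}, gives $-(t_FF_n+t_BB_n+{\rm h.c.})$ with
\begin{equation}
t_F=\tc\langle B\rangle^*,\qquad t_B=\tc\langle F\rangle^* . \label{sp}
\end{equation}
We choose a gauge in which both amplitudes are real. The dispersions are $p^2/2m_F-2t_F\cos k$ and $p^2/2m-2t_B\cos k$, where $k$ is the momentum along $c$. Since $t_F\le\tc x\ll E_F$, the spinon Fermi surface is a slightly warped cylinder. With $z=2t_B/T$,
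\begin{equation}
\langle F\rangle=\nu\int\frac{dk}{2\pi}(E_F+2t_F\cos k)\cos k=\nu t_F,\qquad \langle B\rangle=x\,r(z).
\end{equation}
Hence
\begin{equation}
t_F=\tc x\,r,\qquad t_B=T_d\,r,\qquad z=\frac{2T_d}{T}\,r(z). \label{gap}
\end{equation}
The function $2r(z)/z$ decreases strictly from 1 to 0 \cite{SS}. There is therefore one nonzero solution for $T<T_d$ and none for $T>T_d$. Near $T_d$ it is $z^2\simeq8(1-T/T_d)$, and at low temperature $z\simeq2T_d/T$. This derives the three dimensional model, with temperature dependent interlayer hopping.

{\em The propagators.} Let $\vq$ and $Q$ be the momentum transfers in the plane and along $c$. Take $\nabla\cdot\va_n=0$ in every layer. The transverse field $\va$ is odd under reflection in the plane containing $\vq$ and the $c$ axis. It therefore decouples from $a_0$ and the link fields $t_{F,B}$, which we call the scalar fields. We need the static responses at $q\ll k_F$.

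A spinon transition $k\to k+Q$ changes the interlayer energy by some amount $\Delta$. It connects two Fermi discs whose radii obey $p_1^2-p_2^2=2m_F\Delta$. For an in-plane vertex $V$, its static response is
\begin{equation}
\frac{Nm_F}{4\pi^2q}\sum_{l=1,2}{\rm P}\!\!\int_{p<p_l}\frac{V^2\,d^2p}{p_x+\kappa_l},\qquad
\kappa_{1,2}=\frac q2\pm\frac{m_F\Delta}{q}.
\end{equation}
For $|\kappa_l|<p_l$ the integral is $2\pi\kappa_l$ if $V=1$, and $\pi(p_l^2\kappa_l-\frac23\kappa_l^3)$ if $V=p_y$. For $|\kappa_l|>p_l$ there is an extra term, equal to ${\rm sgn}\,\kappa_l$ times a function of $\kappa_l^2-p_l^2$. It cancels in the sum, because $\kappa_1^2-p_1^2=\kappa_2^2-p_2^2$ and the two signs are then opposite.

For $V=1$ the response is thus $\nu$, whatever $\Delta$ is. For $V=p_y/m_F$ it is $N(p_1^2+p_2^2)/8\pi m_F-\chi q^2$. Averaging over $k$ and subtracting from the diamagnetic term $n_F/m_F$ gives
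\begin{equation}
\Pi_T^F(q,Q)=\chi q^2 . \label{PiF}
\end{equation}
There is no term in $Q^2$. The susceptibility $\chi_\perp$, which Ref.~\cite{LW} attributes to the spinons, vanishes for this open Fermi surface.

For the holons we use the identity
$(e^{-\epsilon/T}-e^{-\epsilon'/T})/(\epsilon'-\epsilon)=T^{-1}\int_0^1ds\,e^{-[(1-s)\epsilon+s\epsilon']/T}$.
The response to vertices $V,V'$ becomes
\begin{equation}
\frac xT\int_0^1ds\,e^{-s(1-s)q^2/2mT}\int\frac{dk}{2\pi}\,VV'\,
\frac{e^{z[s\cos(k+Q/2)+(1-s)\cos(k-Q/2)]}}{I_0(z)} . \label{PiB}
\end{equation}
For the transverse vertex, $VV'$ averages to $T/m$, and the diamagnetic term is $x/m$. The $q$ dependence of (\ref{PiB}) then contributes at most $xq^2/12m^2T=\delta\chi q^2/12$. The total transverse stiffness is
\begin{align}
\Pi_T(q,Q)&=\chi q^2\,[1+O(\delta)]+\frac xm\,[1-P(z,Q)], \label{PiT}\\
P(z,Q)&=\frac1{I_0(z)}\int_0^1ds\;I_0\Bigl(z\sqrt{1-4s(1-s)\sin^2(Q/2)}\Bigr).
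\end{align}
Only the holons tie together the gauge fields of different layers.

The damping comes from the spinons. For $v_Fq\gg t_F,|\omega|$ it has the two dimensional form \cite{NL}, so that
\begin{equation}
D^R=\frac1{\Pi_T-i\gamma\omega/q},\qquad \gamma=\frac{Nk_F}{2\pi}. \label{D}
\end{equation}

{\em Stability.} The scalar vertices $1,e^{ik},e^{-ik}$ are orthonormal, so the scalar response of the spinons is $\nu$ times the unit matrix. Eliminating the spinons and $a_0$ leaves the holon interaction
\begin{equation}
\frac1{2\nu}\,(b_n^\dagger b_n-x)^2-g\,B_n^\dagger B_n . \label{Heff}
\end{equation}
A holon interaction of order $\tc^2$ was first discussed in Ref.~\cite{WHA}. Above $T_d$ the response of $B_n$ is at most $x/T<1/g$, and the saddle point is stable.

Below $T_d$, a fluctuation of $t_B$ costs its squared modulus divided by $g$, minus the energy gained from the holon response. Its amplitude and phase have vertices $2\cos k$ and $2\sin k$. The matrix (\ref{PiB}) decreases with $q$, so it suffices to test $q=0$. For $|Q|\le\pi$ the weight of $k$ is then
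\begin{equation}
w(k)=\frac{e^{z_1\cos k}}{I_0(z)}\,\frac{\sinh(z_2\sin k)}{z_2\sin k},\qquad
z_1=z\cos\frac Q2,\quad z_2=z\sin\frac Q2 .
\end{equation}
Its integral $\int w\,dk/2\pi$ is $P$. Let $c=\langle\cos k\rangle$ and $\Sigma=\langle\sin^2k\rangle$ be averages with the normalized weight. Direct integration gives $P\Sigma=r/z$, and Eq.~(\ref{gap}) then gives $1/g=2xP\Sigma/T$ and $\nu T/x=2u^2P\Sigma$.

The phase decouples because $w$ is even. Its cost $1/g-2xP\Sigma/T$ vanishes at $q=0$, as gauge invariance requires, and is positive at $q>0$. The cost of the amplitude, screened by the repulsion in (\ref{Heff}), is $2xP/T$ times
\begin{equation}
2\Sigma-1+\frac{c^2}{1+2u^2\Sigma}\;\ge\;2\Sigma\,(1-u^2c^2)-(1-c^2). \label{amp}
\end{equation}

To bound $\Sigma$, put $y=\cos k$ and compare $w$ with the weight $e^{\zeta y}$ that has the same mean, $r(\zeta)=c$. The ratio of the normalized weights is log-concave in $y$, since
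$\sinh(z_2\sin k)/(z_2\sin k)=\prod_{l\ge1}[1+z_2^2(1-y^2)/\pi^2l^2]$.
It therefore exceeds 1 exactly on an interval $(y_1,y_2)$. Integrating $(y-y_1)(y-y_2)$ against the difference of the weights gives $\langle y^2\rangle\le\langle y^2\rangle_\zeta$, that is, $\Sigma\ge c/\zeta$.

Amos's inequality \cite{amos} states that $r(\zeta)\ge\zeta/(\frac12+\sqrt{\zeta^2+9/4})$. Solving it for $\zeta/c$, we find
\begin{equation}
\frac1\Sigma\le\frac\zeta c\le\frac{1+\sqrt{9-8c^2}}{2(1-c^2)}\le\frac{2(1-c^2/3)}{1-c^2}.
\end{equation}
So the right side of (\ref{amp}) is nonnegative for $u^2\le1/3$. The inequality in (\ref{amp}) is strict for $c>0$. At $c=0$, which means $|Q|=\pi$, the weight increases with $\sin^2k$ and $\Sigma>1/2$. This proves local stability at every $T<T_d$.

For $Q\to0$ and $z\to\infty$, the left side of (\ref{amp}) behaves as $(1-2u^2)/z$. The low temperature state therefore requires $u^2\le1/2$. The $T^{3/2}$ law needs nondegenerate holons near the bottom of their band, so it needs $T_0\ll T\ll T_d$. Since
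\begin{equation}
T_d/T_0=u^2\,m/m_F , \label{window}
\end{equation}
this window exists only for heavy holons. This is the reason for limit (iii).

{\em The kinetic equation.} The constraint makes the spinon and holon currents opposite, $J_F=-J_B=J$. The fields acting on the two species differ by the physical field, $E_F-E_B=E$ \cite{IL}.

The same holds along $c$. A vector potential $A_z$ multiplies the two equations (\ref{sp}) by $e^{\pm iA_z}$. Then $t_F\langle F\rangle=(t_B\langle B\rangle)^*$, and the imaginary parts give opposite currents. In a steady state $t_B\langle B\rangle$ is constant. Hence $\arg t_F-\arg t_B-A_z$ is constant, which gives $E_F-E_B=E$.

At large $N$ the transport rates are of order $1/N$. Band transport then obeys the Boltzmann equation, with two-body collisions mediated by the Gaussian fields. Write the deviations from equilibrium as $-\phi\,\partial n/\partial\epsilon$. The variational principle \cite{ziman} reads
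\begin{equation}
\rho J^2=\min_\phi\;\frac1{2T}\sum_{\rm collisions}{\cal W}\,(\phi_1+\phi_2-\phi_{1'}-\phi_{2'})^2
\quad\mbox{at}\quad J_F=-J_B=J . \label{var}
\end{equation}
Here ${\cal W}$ is the equilibrium collision rate per unit area, and $E_F$, $E_B$ enter as Lagrange multipliers. We do not assume that the gauge field stays in equilibrium, so drag is included.

Summing over a spinon partner in the transverse channel produces the spectrum $2[1+n(\omega)]\im D^R$, where $n(\omega)$ is the Bose function. In limit (ii) this becomes $2\pi\delta(\omega)\,T/\Pi_T$. A particle with in-plane velocity ${\bf v}$ is then scattered at the rate
\begin{equation}
W(\vq,Q)=2\pi\,({\bf v}\times\hat\vq)^2\,\frac{T}{\Pi_T(q,Q)}\;\delta(\epsilon'-\epsilon) \label{W}
\end{equation}
per element $d^2q\,dQ/(2\pi)^3$.

Thermally excited spinons are about as numerous as holons, since $\nu T/x=u^2T/T_d$. Three kinds of collision matter, with the following rates per particle:
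\begin{equation}
\begin{array}{lll}
\mbox{spinon-spinon,} & \mbox{transverse:}\quad & O(T/N\alpha),\\
\mbox{holon-spinon,} & \mbox{transverse:} & \sim T/\chi m,\\
\mbox{holon-holon,} & \mbox{scalar:} & \sim mT^2/x=\delta^{-1}\,T/\chi m .
\end{array} \label{rates}
\end{equation}
The first two are computed in Sec.~III. For the third, note that $1/\nu$, $g$ and the inverse holon response are all $T/x$ times dimensionless factors. These factors depend only on $u$, $T/T_d$, and the momenta and frequency in thermal units. The screened amplitude thus scales as $T/x$, and the rate as $xm(T/x)^2$. Section V shows that the remaining processes are negligible.

\section{Coherent Transport along and across the Layers}

We begin with a current in the plane. By (\ref{rates}), collisions within each species become infinitely faster than collisions between the species. The minimizer of (\ref{var}) must therefore be a collision invariant of each species. The only invariant that transforms as an in-plane vector is the momentum. The constraints then fix
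\begin{equation}
\phi_F=Jp_x/n_F,\qquad \phi_B=-Jp_x/x .
\end{equation}
Only holon-spinon collisions dissipate. Since $x\ll n_F$,
\begin{equation}
\rho_{ab}=\frac{\Gamma}{x^2},\qquad
\Gamma=\frac{x}{2T}\Bigl\langle\int\frac{d^2q\,dQ}{(2\pi)^3}\;q_x^2\,W(\vq,Q)\Bigr\rangle , \label{Gamma}
\end{equation}
where the average is over the thermal distribution of a holon.

First put $\Pi_T=\chi q^2$. The average over the direction of $\vq$ replaces $q_x^2$ by $q^2/2$. The component of $\vp$ normal to $\vq$ does not enter the delta function, so $({\bf v}\times\hat\vq)^2$ averages to $T/m$. Let $k$ and $k'$ be the initial and final momenta along $c$, and let $\Delta=2t_B(\cos k-\cos k')$. Averaging over the component of $\vp$ along $\vq$ gives
\begin{equation}
\int_0^\infty q\,dq\,\langle\delta(\epsilon'-\epsilon)\rangle
=\frac{m}{\sqrt{2\pi mT}}\int_0^\infty dq\;e^{-(q/2+m\Delta/q)^2/2mT}
=m\,e^{-\max(\Delta,0)/T}. \label{qint}
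\end{equation}
We used $\int_0^\infty e^{-aq^2-b/q^2}dq=\frac12\sqrt{\pi/a}\;e^{-2\sqrt{ab}}$. Therefore
\begin{equation}
\Gamma=\frac{xT}{4\chi}\;\frac1{I_0(z)}\int\frac{dk\,dk'}{(2\pi)^2}\;e^{z\min(\cos k,\cos k')} .
\end{equation}
The larger of $|k|$ and $|k'|$ has density $2k/\pi^2$ on $[0,\pi]$. This gives Eq.~(\ref{R1}).

The holon term in (\ref{PiT}) is at most $x/m=\delta\chi p_T^2$. It reduces the integrand of (\ref{qint}) by a fraction at most $\delta p_T^2/(q^2+\delta p_T^2)$. The relative error made by dropping it is $O(\sqrt\delta)$.

The result can be written as $\Phi=2\langle|k|\rangle/\pi$. Thus $\rho_{ab}/T$ measures how much of the Brillouin zone along $c$ the holons occupy. The limits $\Phi\simeq1-4z/\pi^2$ and $\Phi\simeq(2/\pi)^{3/2}z^{-1/2}$ give
\begin{equation}
\rho_{ab}=\frac{T}{4\chi x}\times
\begin{cases}
1, & T>T_d,\\[2pt]
1-\dfrac{8\sqrt2}{\pi^2}\sqrt{1-T/T_d}, & T\to T_d^-,\\[8pt]
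\dfrac{2}{\pi^{3/2}}\sqrt{T/T_d}, & T\ll T_d .
\end{cases}
\end{equation}
The first line is the linear law of Refs.~\cite{NL,IW}. The last is the $T^{3/2}$ law of Refs.~\cite{IK,LW}, now with its coefficient. It scales as $(T/x)^{3/2}/\tc$.

We turn to a current along $c$ at $T<T_d$. The spinons fill the whole zone in $k$, so their collisions with each other do not conserve this current. We first keep only spinon-spinon collisions in the transverse channel. Every term in (\ref{var}) is nonnegative, so this gives a lower bound on $\rho_c$.

By symmetry, $\phi_F$ is odd in $k$ and independent of the direction of $\vp$. The relevant transfers have $v_Fq\gg t_F$, so the interlayer energy drops out of the delta functions. At fixed $(\vq,Q,\omega)$ the momentum $k$ of the partner is then uniformly distributed, and its mean change of $\phi_F$ is zero. The cross term between the two particles in (\ref{var}) vanishes.

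What remains is elastic scattering of one particle at the rate (\ref{W}). Take the Fermi velocity along the $x$ axis, so that the delta function is $\delta(v_Fq_x)$. The kernel depends on $k$ and $k'$ only through $Q$. The velocity $2t_F\sin k$ is therefore an exact eigenfunction, with eigenvalue
\begin{equation}
\frac1{\tau_c}=v_FT\int_{-\pi}^{\pi}\frac{dQ}{2\pi}\int_{-\infty}^{\infty}\frac{dq_y}{2\pi}\;\frac{1-\cos Q}{\Pi_T(q_y,Q)} . \label{tauc}
\end{equation}
Inserting (\ref{PiT}), we obtain
\begin{equation}
\frac1{\tau_c}=\frac{v_FT}{2}\sqrt{\frac m{\chi x}}\;\Psi(z),\qquad
\Psi(z)=\int_{-\pi}^{\pi}\frac{dQ}{2\pi}\;\frac{1-\cos Q}{\sqrt{1-P(z,Q)}} . \label{Psi}
\end{equation}
This rate is of order $T/N\alpha$. The spinon Drude weight is ${\cal D}=2\nu t_F^2=2xT_dr^2$. Hence $\rho_c\ge1/{\cal D}\tau_c$.

For an upper bound we keep all collisions and use the trial functions
\begin{equation}
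\phi_F=\frac{2Jt_F}{\cal D}\sin k,\qquad \phi_B=-\frac{2Jt_B}{\cal D}\sin k .
\end{equation}
They satisfy the constraints, because the holon Drude weight $2xt_Br$ also equals ${\cal D}$. The added collisions have transport rates of order $T/N$ or less, by (\ref{rates}) and Sec.~V. They raise (\ref{var}) by a fraction $O(\alpha)$. The two bounds meet in limit (ii), so $\rho_c=1/{\cal D}\tau_c$. This is Eq.~(\ref{R2}).

For $Q\neq0$, $P$ decreases monotonically to zero as $z$ grows. Hence $\Psi$ decreases to 1, and $\rho_c$ increases with $T$ throughout the coherent regime. For small $z$, $1-P\simeq(z^2/6)\sin^2(Q/2)$ and $\Psi\simeq4\sqrt6/\pi z$. Thus
\begin{equation}
\rho_c=\frac{v_F}{4x}\sqrt{\frac m{\chi x}}\times
\begin{cases}
T/T_d, & T\ll T_d,\\[2pt]
\dfrac{\sqrt3}{\pi}\,(1-T/T_d)^{-3/2}, & T\to T_d^- .
\end{cases} \label{rclow}
\end{equation}
At low temperature the anisotropy is
\begin{equation}
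\frac{\rho_c}{\rho_{ab}}=\frac{\pi^{3/2}}2\,v_F\sqrt{\frac{m\chi}{xT_dT}} .
\end{equation}

Equation (\ref{tauc}) can be checked directly. A spinon shared between two layers acquires the relative phase $\theta=\int{\bf v}_F\cdot(\va_{n+1}-\va_n)\,dt$ along its straight path. For a static Gaussian field with spectrum $T/\Pi_T$, one finds $\langle\theta^2\rangle/2=t/\tau_c$ at long times. The current along $c$ is thus limited by dephasing, as in Ref.~\cite{KJ}. At $T\ll T_d$, the rate $1/\tau_c$ has the form of the one particle rate of Ref.~\cite{SL}, although here the holons are not condensed.

This also explains why the two directions have different transport times. A collision with $q\ll k_F$ and $Q\sim1$ hardly changes the in-plane velocity of a spinon, but randomizes its velocity along $c$. The spinon resistivity, which Ref.~\cite{LW} neglects, is small in the plane and dominant along $c$.

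The linear rate does not rely on the cancellation in (\ref{PiF}). With $\Pi_T=\chi q^2+4\chi_\perp\sin^2(Q/2)$ and a constant $\chi_\perp$, Eq.~(\ref{tauc}) gives $1/\tau_c=v_FT/\pi\sqrt{\chi\chi_\perp}$.

\section{Incoherent Transport and the Resistivity Maximum}

Above $T_d$ there is no band motion along $c$, and the conductivity is of order $N^0$. The operators $F_n$ and $B_n$ carry gauge charge in layers $n$ and $n+1$. In the Gaussian theory they mix neither with the gauge fields nor with other links. Their Fourier components obey
\begin{equation}
F=F_0+\tc\Pi_FB,\qquad B=B_0+\tc\Pi_BF . \label{lang}
\end{equation}
Here $\Pi_{F,B}(q,\omega)$ are the retarded Lindhard functions of one layer. The free fluctuations $F_0$ and $B_0$ are independent, with symmetrized spectra $[2n(\omega)+1]\im\Pi_{F,B}$.

A voltage $V$ between neighboring layers shifts the frequency of the spinon quantities by $V$. We solve (\ref{lang}) and insert the result in the current, whose magnitude is $2\tc\im\langle F^\dagger B\rangle$. This gives a transmission formula of the type introduced in Ref.~\cite{caroli}:
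\begin{equation}
J=\int\frac{d^2q\,d\omega}{(2\pi)^3}\;
\frac{4\tc^2\,\im\Pi_F\,\im\Pi_B}{|1-\tc^2\Pi_F\Pi_B|^2}\;[n(\omega-V)-n(\omega)] . \label{caroli}
\end{equation}
The calculation of Ref.~\cite{LW} corresponds to replacing the denominator by 1.

In limit (ii), $\Pi_F=\nu(1+i\omega/v_Fq)$, and its imaginary part can be dropped from the denominator. The holon function is fixed by the Kramers-Kronig relation and
\begin{equation}
\im\Pi_B=\frac xq\sqrt{\frac{2\pi m}{T}}\;\sinh\frac{\omega}{2T}\;
\exp\Bigl(-\frac{q^2}{8mT}-\frac{m\omega^2}{2Tq^2}\Bigr). \label{ImB}
\end{equation}
Put $R=g\Pi_B/(1-g\Pi_B)$ and $y=\omega/2T$. The term of (\ref{caroli}) linear in $V$ gives
\begin{equation}
\sigma_c=\frac{T}{\pi v_F}\int_0^\infty dq\int_{-\infty}^\infty\frac{d\omega}{\pi\omega}\,
\frac{y^2}{\sinh^2y}\,\im R(q,\omega)
\;\equiv\;\frac{T_d\sqrt{mT_d}}{v_F}\;S(T/T_d). \label{S}
\end{equation}
The product $g\Pi_B$ is $T_d/T$ times a function of $q/p_T$ and $\omega/T$. Hence $S$ depends only on $T/T_d$, which establishes Eq.~(\ref{R3}).

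For $T\gg T_d$ we may set $R=g\Pi_B$. The momentum integral is
$\int_0^\infty q^{-1}e^{-q^2/8mT-m\omega^2/2Tq^2}dq=K_0(|y|)$, and so
\begin{equation}
S\simeq\Bigl(\frac2\pi\Bigr)^{3/2}\sqrt{\frac T{T_d}}\;\int_0^\infty\frac{y\,K_0(y)}{\sinh y}\,dy . \label{Shigh}
\end{equation}
This is the law $\rho_c\propto T^{-1/2}$, which Ref.~\cite{LW} obtained up to a logarithm. There is no logarithm, because holons cannot absorb frequencies much above $v_Bq$.

Near $T_d$ we use two sum rules. The function $1-g\Pi_B$ has no zero in the upper half plane. Indeed, $\Pi_B$ is real there only on the imaginary axis, where $g\Pi_B\le T_d/T<1$. Also $R\to-T_dq^2/m\omega^2$ at large $\omega$. Therefore
\begin{equation}
\int\frac{d\omega}{\pi\omega}\im R=R(q,0),\qquad \int\frac{d\omega}\pi\,\omega\im R=\frac{T_dq^2}m .
\end{equation}
Since $1-y^2/3\le y^2/\sinh^2y\le1$, the frequency integral in (\ref{S}) falls short of $R(q,0)$ by at most
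\begin{equation}
\min\bigl[R(q,0),\;T_dq^2/12mT^2\bigr].
\end{equation}
This error has an integral over $q$ that stays bounded as $T\to T_d$, because $R(q,0)$ decays as $q^{-2}$ at large $q$.

At small $q$, Eq.~(\ref{PiB}) gives $R(q,0)\simeq(T/T_d-1+q^2/12mT)^{-1}$. Integrating over $q$, we find
\begin{equation}
S=\sqrt{\frac{3T_d}{T-T_d}}+O(1),\qquad T\to T_d^+ . \label{Slow}
\end{equation}
Fluctuations of interlayer coherence enhance the tunneling, much as pairing fluctuations do above a superconducting transition \cite{scalapino}.

The function $S$ is positive and continuous. By (\ref{Shigh}) and (\ref{Slow}) it diverges at both ends of $T_d<T<\infty$. Hence $\rho_c$ has a maximum, at a temperature equal to $T_d$ times a pure number larger than 1. The position of the maximum scales as $\tc^2x$ and its height as $(\tc^2x)^{-3/2}$. In particular, $\rho_c$ already has a metallic slope while the layers are still incoherent.

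Equations (\ref{rclow}) and (\ref{Slow}) are of different orders in $N$, namely $N^{-2}$ and $N^0$. They cease to apply when $|T/T_d-1|\sim1/N$, where the link fluctuations are no longer Gaussian. At the two edges of this window both give $\rho_c\sim N^{-1/2}$, so they are consistent with a continuous drop on cooling. We have not calculated inside the window.

\section{Inelastic Scattering and the Scalar Fields}

It remains to check the processes omitted in Sec.~III. In limit (ii), $p_T$ is of order $\alpha k_F$, while $T$, $t_F$ and $t_B$ are of order $\alpha^2E_F$. The constants in the estimates below may depend on $u$, $T/T_d$ and $m/m_F$.

{\em Inelasticity.} The mode (\ref{D}) has width $\omega_q=q\Pi_T/\gamma$. For $q\lesssim p_T$ this is $O(\alpha T)$. Holons exchange only such momenta, so the static rate (\ref{W}) applies to them.

Spinons also exchange larger momenta. The static form fails for $q\gtrsim q_T=(\gamma T/\chi)^{1/3}$, which is of order $\alpha^{-1/3}p_T$. These modes contribute $O(v_FT/\chi q_T)$ to $1/\tau_c$. The relative correction to (\ref{R2}) is therefore $O(\alpha^{1/3})$. It vanishes in limit (ii), though slowly.

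{\em Damping by holons.} The holons add $O(x\omega/p_Tq)$ to the imaginary part of the transverse polarization. This is a fraction $O(\alpha)$ of $\gamma\omega/q$. The momentum that a holon gives to the transverse field thus ends up with the spinons, and Eq.~(\ref{D}) needs no correction.

{\em Very small transfers.} The form (\ref{D}) and the neglect of the spinon interlayer energy require $q\gg T/v_F=\alpha p_T$. The integrands of (\ref{qint}) and (\ref{tauc}) are bounded at $q=0$. The excluded range therefore contributes a fraction $O(\alpha)$.

{\em Scalar fields.} For $T/v_F\ll q\lesssim p_T$ the spinons respond statically, and the stability analysis of Sec.~II applies. The softest scalar field is the link phase, whose stiffness is proportional to $q^2$. The potentials acting on a spinon thus have a thermal spectrum of at most $O(Tp_T^2/\nu q^2)$. By the golden rule, they scatter it at the rate
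\begin{equation}
O\Bigl(\frac{T}{\nu}\,\frac{p_T^2}{q^2}\,\frac{dq}{v_F}\Bigr). \label{scalar}
\end{equation}

For in-plane transport this rate is weighted by $q^2$. With $\nu T$ excited spinons per unit area, it adds at most $O(Tp_T^3/v_F)$ to $\Gamma$. This is a fraction $O(\alpha/\delta)$ of (\ref{Gamma}), and it vanishes because limit (ii) precedes limit (iii).

For transport along $c$, the integral of (\ref{scalar}) is dominated by its lower limit and is $O(T/N)$. This is a fraction $O(\alpha)$ of $1/\tau_c$.

The growth of (\ref{scalar}) stops at $q\sim T/v_F$. To see this, pass to the gauge in which the links are real. The phase mode then appears as a longitudinal in-plane vector potential. At $q\to0$ rotational symmetry gives it the same stiffness as the transverse field, $(x/m)(1-P)$. Its vertex ${\bf v}\cdot\hat\vq$ is bounded by the velocity. Its contribution from $q\lesssim T/v_F$ is therefore again a fraction $O(\alpha)$. The same argument shows that the holon transport rates used for the upper bound on $\rho_c$ converge at small $q$.

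Finally, at $q\gg p_T$ the holons cannot absorb thermal frequencies. The scalar fields then mediate only short range collisions between spinons. Their rate is $T^2/NE_F$ up to a logarithm, which is negligible.

\section{Conclusion}

We have derived the coherent and incoherent regimes of the layered gauge theory from one Hamiltonian. In the limits (i)--(iii), Eqs.~(\ref{Td})--(\ref{R3}) give the crossover temperature and both resistivities in terms of $\tc$ and the parameters of a single layer. The exponent $3/2$ of the in-plane resistivity survives, as the low temperature end of an explicit crossover function. The out-of-plane resistivity has a maximum in the incoherent regime and is linear deep in the coherent one.

The solution also limits the use of this mechanism for the cuprates. It does not give the nearly constant anisotropy seen in overdoped \lan. Moreover, by (\ref{window}) the $T^{3/2}$ regime requires $T_d\gg T_0$, whereas Ref.~\cite{LW} estimates $T_d\approx800$~K and $T_0\approx1500$~K. We therefore make no quantitative claim about that compound. Such a comparison would need degenerate holons, finite $N$, and the lattice in the plane, none of which is treated here.

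\end{document}
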